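\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hl}{hl}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calT}{\mathcal T}
\newcommand{\tL}{\widetilde\Lambda}

\begin{document}

\title[Lengths of indecomposable complexes]{The Cohomological Lengths of Indecomposable Complexes for a Finite Dimensional Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E35; Secondary 16G60, 16G70, 18G80}
\keywords{Derived category, cohomological length, Auslander-Reiten triangle, Brauer-Thrall theorem}

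\begin{abstract}
We study the size of the homology of indecomposable objects in the bounded derived category of a finite dimensional algebra over an algebraically closed field. We show that if there is such an object of cohomological length $l\ge2$ then there is one of cohomological length $l-1$. This answers a question of Chao Zhang, who proved it for gentle algebras. Every positive integer occurs unless the algebra is derived discrete. In one case of the proof, large values are obtained from the homology diagram of an Auslander-Reiten quiver component, and the remaining values by passing between its rows, one composition factor at a time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field $k$, and write $D^b(\Lambda)$ for the bounded derived category of finite dimensional $\Lambda$-modules. Bongartz proved in \cite{Bon} that there are no gaps among the lengths of the indecomposable $\Lambda$-modules, and Ringel \cite{Rinb} showed that each of these lengths is attained by a module built up through indecomposable modules, one composition factor at a time. We establish the corresponding statements for complexes.

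The size of a complex will be measured by its \textit{cohomological length}, which is the largest length of any of its homology modules. This invariant was introduced by Zhang and Han \cite{ZH}, who asked for a derived version of the theorem of Bongartz. They phrased their question in terms of a second invariant, the cohomological range. Zhang \cite{Zha} showed that the range can have gaps, posed the question for the cohomological length, and answered it affirmatively for gentle algebras. Another proof for gentle algebras is given in \cite{LZZ}. Both arguments depend on a classification of the indecomposable complexes.

We show that the answer is affirmative for every algebra, and that the total length of the homology has no gaps either (Theorem~\ref{main}). The reason is a dichotomy. We call an indecomposable complex \textit{reachable} if it can be obtained from a simple module through a sequence of indecomposable complexes, adding or removing one composition factor of homology at each step. Either all indecomposable complexes are reachable, or the reachable ones already have every cohomological length. It follows that every positive integer occurs precisely when $\Lambda$ is not derived discrete (Corollary~\ref{discrete}).

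At one step we use an idea of Webb \cite{Web}. Homology is representable, so it is additive on almost all meshes of an Auslander-Reiten quiver, and it accumulates in a predictable way as we move away from the rim of a component. Webb used this to produce perfect complexes with large homology over self-injective algebras. We apply it to a tube in a subcategory generated by simple modules, where the rows have cohomological lengths $h,2h,3h,\ldots$ (Proposition~\ref{diagram}). We then show that every row is reachable, and this supplies the values in between (Proposition~\ref{rows}). In this way we deal with algebras derived equivalent to a hereditary algebra (Theorem~\ref{hereditary}).

Two further steps lead to the general case. Reachable complexes lift from $e\Lambda e$ to $\Lambda$ for every idempotent $e$ (Theorem~\ref{lifting}), and they descend along Galois coverings (Lemma~\ref{pushdown}). We rely on the theorems of Bongartz and Ringel for algebras of infinite representation type, and on the structure theory of algebras of finite representation type. No classification of complexes over gentle algebras is needed.

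In the last section we apply the result to self-injective algebras, group algebras and Mackey functors (Corollary~\ref{application}).

\section{Preliminaries}

Throughout, $k$ is algebraically closed and $\ell(M)$ is the composition length of a module $M$. When $\Lambda$ is basic this is $\dim M$, which is the measure used in \cite{Zha,ZH}. Complexes are graded homologically. We refer to \cite{Hap} for Auslander-Reiten triangles and to \cite{Rina} for representations of Dynkin and Euclidean quivers.

\begin{definition}
The \textit{cohomological length} of $X\in D^b(\Lambda)$ is $\hl(X)=\max_i\ell(H_i(X))$, and its \textit{total length} is $\sum_i\ell(H_i(X))$. Two indecomposable complexes are \textit{adjacent} if shifts of them and a shift of a simple module are, in some order, the three terms of a triangle. They are \textit{joined} if they are the ends of a finite sequence of indecomposable complexes in which consecutive terms are adjacent, or are isomorphic up to shift. An indecomposable complex is \textit{reachable} if it is joined to a simple module.
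\end{definition}

This is modelled on the accessible modules of \cite{Rinb}, except that we allow the length to go down as well as up along the sequence.

\begin{lemma}\label{steps}
If $X$ is reachable and $1\le l\le\hl(X)$ then there is a reachable complex of cohomological length $l$. The same is true for total length.
\end{lemma}

\begin{proof}
Let $Y\to Y'\to S\to Y[1]$ be a triangle in which $S$ is simple. We have an exact sequence
$$
0\to H_0(Y)\to H_0(Y')\to S\to H_{-1}(Y)\to H_{-1}(Y')\to0,
$$
and $H_i(Y)\cong H_i(Y')$ in the other degrees. Thus exactly one homology module changes length, and it changes by 1. Along a sequence joining a simple module to $X$, both invariants start at 1 and change by at most 1 at each step.
\end{proof}

Accessible modules are reachable. Since the indecomposable modules for an algebra of infinite representation type have unbounded length \cite{Roi}, the main result of \cite{Rinb} gives the following.

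\begin{theorem}[Bongartz \cite{Bon}, Ringel \cite{Rinb}]\label{BR}
If $\Lambda$ has infinite representation type then there are reachable modules of every positive length.
\end{theorem}

We next fix notation for a finite acyclic quiver $Q$. Every indecomposable object of $D^b(kQ)$ is a shift of a module. We write $[X]$ for the class of $X$ in the Grothendieck group, $\langle-,-\rangle$ for the Euler form, $q(x)=\langle x,x\rangle$ and $(x,y)=\langle x,y\rangle+\langle y,x\rangle$.

Suppose that $Q$ is Dynkin or Euclidean. The real roots are the vectors with $q(x)=1$, and for each of them there is, up to shift, just one indecomposable object with class $\pm x$. In the Euclidean case $q$ is positive semidefinite with radical $\ZZ\delta$. The defect $\langle\delta,-\rangle$ is negative, zero or positive on an indecomposable module according as it is preprojective, regular or preinjective. We call shifts of regular modules regular as well, and in the Dynkin case no object is regular. A non-regular indecomposable module is rigid, meaning that it has no self-extensions, and it lies on no cycle of non-zero non-isomorphisms between indecomposable modules. The regular modules form an abelian category whose indecomposable objects are uniserial. They lie in pairwise orthogonal tubes, infinitely many of which are homogeneous, that is, of rank 1.

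An \textit{exceptional sequence} consists of objects $S_1,\ldots,S_n$ with $\End(S_i)=k$, such that $\Hom(S_i,S_j[m])=0$ whenever $i>j$, and whenever $i=j$ and $m\ne0$. The simple modules of an algebra with acyclic quiver form such a sequence when suitably ordered. We put $s_i=[S_i]$ and $\sigma_i(x)=x-(x,s_i)s_i$.

\begin{proposition}\label{exceptional}
Let $\calT$ be the thick subcategory of $D^b(kQ)$ generated by an exceptional sequence $S_1,\ldots,S_n$.
\begin{enumerate}
\item There is a triangle equivalence $\calT\simeq D^b(kQ')$ for an acyclic quiver $Q'$, and $s_1,\ldots,s_n$ is a basis of its Grothendieck group.
\item The inclusion of $\calT$ has a left adjoint.
\item Every real root of $Q'$ is obtained from some $\pm s_i$ by applying a product of the reflections $\sigma_1,\ldots,\sigma_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) see \cite{CB,HK}, and for (2) see \cite{Bondal}. By \cite{CB} we may pass, up to shifts, from $S_1,\ldots,S_n$ to the sequence of simple $kQ'$-modules by mutations. A mutation replaces one class by plus or minus its reflection in another. This changes neither the group generated by the reflections nor the union of the orbits of the $\pm s_i$, and (3) follows.
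\end{proof}

\section{The homology diagram of a tube}

In this section and the next, $\Lambda$ is derived equivalent to the path algebra of an acyclic quiver, and $\calT\simeq D^b(kQ)$ is the thick subcategory generated by an exceptional sequence $S_1,\ldots,S_n$ of \textit{simple} $\Lambda$-modules. Homology is always that of complexes of $\Lambda$-modules, while roots and regular objects refer to $Q$.

Suppose that $Q$ is Euclidean. A homogeneous tube consists of objects $R_1,R_2,\ldots$ with $[R_m]=m\delta$. Its meshes are the Auslander-Reiten triangles
$$
R_m\to R_{m-1}\oplus R_{m+1}\to R_m\to R_m[1]
$$
of $\calT$, where $R_0=0$. Following \cite{Web}, we form a \textit{homology diagram} by applying $H_i$ to the tube. The next result adapts \cite[Lemma 2.1 and Proposition 3.7]{Web} to this setting.

\begin{proposition}\label{diagram}
For all but finitely many homogeneous tubes of $\calT$ the following hold.
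\begin{enumerate}
\item Each mesh gives a short exact sequence of homology modules in every degree.
\item If $h_i=\ell(H_i(R_1))$ then the lengths in the homology diagram are
$$
\begin{array}{ccccccccccc}
\text{rim:}&h_i&&&&h_i&&&&h_i&\\
&&\searrow&&\nearrow&&\searrow&&\nearrow&&\\
\cdots&&&2h_i&&&&2h_i&&&\cdots\\
&&\nearrow&&\searrow&&\nearrow&&\searrow&&\\
&3h_i&&&&3h_i&&&&3h_i&\\
&&&\vdots&&&&\vdots&&&
\end{array}
$$
In particular $\hl(R_m)=m\hl(R_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W$ be the image of $\Lambda$ under the left adjoint to the inclusion of $\calT$, so that $H_i(X)=\Hom(W[i],X)$ for $X\in\calT$. We discard the finitely many tubes that contain a shift of an indecomposable summand of $W$. In any other tube, no morphism $W[i]\to R_m$ is split epi, so its composite with $R_m\to R_m[1]$ is zero. The connecting homomorphisms in homology therefore vanish.

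(2) By (1) we have $\ell(H_i(R_{m+1}))=2\ell(H_i(R_m))-\ell(H_i(R_{m-1}))$, and we use induction on $m$.
\end{proof}

\section{Passing between the rows of the homology diagram}

The rows of the diagram give only the multiples of $\hl(R_1)$. To obtain the other values we leave the tube, and for this we need a supply of triangles whose three terms are indecomposable. We begin with a tangent space argument of a kind familiar from \cite{Sch}.

\begin{lemma}\label{generic}
Let $0\to A\to C'\to B\to0$ be an exact sequence of $kQ$-modules with $\Ext^1(A,A)=0$ and $\Ext^1(C',B)=0$. If $C$ is a rigid module with $[C]=[C']$ then there is an exact sequence $0\to A\to C\to B\to0$.
\end{lemma}

\begin{proof}
The hypotheses imply that both maps
$$
\Ext^1(B,A)\to\Ext^1(C',A)\to\Ext^1(C',C')
$$
are surjective. Let $V$ be the vector space of representations with dimension vector $[C]$, and $G$ its base change group. The block triangular representations having $A$ as subrepresentation and $B$ as quotient form an affine subspace $E\subseteq V$, containing $C'$. Now $\Ext^1(C',C')$ is the cokernel of the differential of the orbit map of $C'$, and the directions of $E$ map onto the image of $\Ext^1(B,A)$ in this cokernel. Thus $G\times E\to V$ has surjective differential at $(1,C')$, and so is dominant. The orbit of $C$ is open, because $C$ is rigid, and hence it meets $E$.
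\end{proof}

\begin{proposition}\label{triangles}
Let $Q$ be Dynkin or Euclidean and let $X,Y,Z$ be indecomposable objects of $D^b(kQ)$ with $[X]\pm[Y]\pm[Z]=0$ for some choice of signs. Suppose either that the three classes are real roots, or that $X$ and $Y$ are non-regular and $Z$ lies in a homogeneous tube. Then shifts of $X,Y,Z$ are, in some order, the terms of a triangle.
\end{proposition}

\begin{proof}
By considering defects we see that the number of regular objects among the three is 0, 1 or 3.

Suppose that none is regular. After shifting and reordering they are modules $A,B,C$ with $[A]+[B]=[C]$. Because $A$ lies on no cycle, one of $\Ext^1(A,B)$ and $\Ext^1(B,A)$ is zero, and we may suppose it is the first. Lemma~\ref{generic} now applies with $C'=A\oplus B$.

Suppose that just one is regular. After applying a power of the Auslander-Reiten translate $\tau$ to all three objects, and shifting each, we have a regular module $R$ and two preprojective modules $A$ and $C$. Comparing defects, we may name them so that $[C]=[A]+[R]$. Let $p$ be the rank of the tube of $R$, and let $E_1,E_2,\ldots,E_r$ be the regular composition factors of $R$, starting at the socle. We read the suffices modulo $p$, so that $\tau E_i=E_{i-1}$. If $p=1$ put $j=1$. Otherwise $[R]$ is a real root, so $p$ does not divide $r$, and we define $j$ by $0<j<p$ and $j\equiv r\pmod p$. Let $U$ be the regular submodule of $R$ of regular length $j$.

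We claim that $\langle[U],[A]\rangle<0$. If $p=1$ this number is the defect of $A$. Otherwise $q([A]+[R])=1$ gives $([A],[R])=-1$. Since $[R]-[U]\in\ZZ\delta$ we have $([A],[U])=-1$ also, while $\langle[A],[U]\rangle\ge0$ because $\Ext^1(A,U)=0$. This proves the claim, and so $\Ext^1(U,A)\ne0$. Restriction $\Ext^1(R,A)\to\Ext^1(U,A)$ is surjective, and we choose an extension
$$
0\to A\to C'\to R\to0
$$
that does not split over $U$.

A preinjective module has no non-zero map to $A$ or to $R$, so $C'=P\oplus R'$ with $P$ preprojective and $R'$ regular. The kernel of $R'\to R$ is a regular submodule of $A$, and hence is zero. Thus $R'$ is identified with a regular submodule of $R$ over which the extension splits. The regular submodules form a chain, so $R'$ is properly contained in $U$. If $p=1$ this means $R'=0$. Otherwise the regular composition factors of $\tau R'$ are among $E_0,\ldots,E_{j-2}$, and these do not include the regular top $E_j$ of $R$. In both cases $\Ext^1(R',R)\cong\Hom(R,\tau R')^*=0$. Since $\Ext^1(P,R)=0$ we conclude that $\Ext^1(C',R)=0$, and Lemma~\ref{generic} gives the required sequence.

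Finally, suppose that all three are regular. We may take them to be modules $A,B,C$ with $[A]+[B]=[C]$, and then $([A],[B])=-1$, so that $A$ and $B$ lie in the same tube. Let their regular composition factors, from the socle up, be $E_{u+1},\ldots,E_v$ and $E_{u'+1},\ldots,E_{v'}$. The form on the tube is that of a cyclic quiver, which gives
$$
([A],[B])=\epsilon(u,u')+\epsilon(v,v')-\epsilon(u,v')-\epsilon(v,u'),
$$
where $\epsilon(a,b)$ is 1 if $a$ and $b$ are congruent modulo the rank of the tube, and is 0 otherwise. Hence $v\equiv u'$ or $v'\equiv u$. It follows that there is an indecomposable regular module which is an extension of one of $A,B$ by the other. Its class is the real root $[C]$, so it is isomorphic to $C$.
\end{proof}

We now take one term of each triangle to be a simple $\Lambda$-module.

\begin{proposition}\label{rows}
Suppose that $Q$ is connected, of Dynkin or Euclidean type, and that $|(s_i,s_j)|\le1$ for $i\ne j$. Every indecomposable object of $\calT$ whose class is a real root is reachable, and so is every object $R_m$ of a homogeneous tube.
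\end{proposition}

\begin{proof}
We apply the words adjacent, joined and reachable to real roots by way of the corresponding objects. The $\pm s_i$ are reachable, and by Proposition~\ref{triangles} two real roots that differ by $\pm s_i$ are adjacent. In view of Proposition~\ref{exceptional}(3), the first assertion will follow once we show that each real root $x$ is joined to $\sigma_i(x)$.

This is clear if $|(x,s_i)|\le1$. Otherwise, because $q$ is positive semidefinite, $(x,s_i)=\pm2$ and $x\mp s_i$ lies in the radical. If $x=\pm s_i$ there is nothing to prove, and this completes the Dynkin case. In the Euclidean case it remains to show, for $m\ne0$, that
$$
s_i+m\delta\quad\text{is joined to}\quad -s_i+m\delta.\eqno(*)
$$
When $S_i$ is not regular, both roots have non-zero defect, and Proposition~\ref{triangles} shows that both are adjacent to $R_{|m|}$. At least one $S_i$ is not regular, since the $s_i$ form a basis.

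Suppose that $(*)$ holds for $j$, and that $(s_i,s_j)=-\eta$ with $\eta=\pm1$. Then
$$
s_i+m\delta,\qquad s_i+\eta s_j+m\delta,\qquad \eta s_j+m\delta
$$
is a sequence of adjacent real roots, and it remains so when $s_i$ and $s_j$ are both negated. Hence $(*)$ holds for $i$. The graph with an edge between $i$ and $j$ whenever $(s_i,s_j)\ne0$ is connected. Indeed, by Proposition~\ref{exceptional}(3) each simple root of $Q$ lies in the span of one of its components, and these spans are mutually orthogonal, whereas $Q$ is connected. Thus $(*)$ holds for all $i$.

Lastly, $R_m$ is adjacent to the real root $s_i+m\delta$ for any non-regular $S_i$.
\end{proof}

The case excluded by the bound on $(s_i,s_j)$ can be treated directly.

\begin{lemma}\label{kronecker}
If $|(s_i,s_j)|\ge2$ for some $i<j$ then there are reachable complexes of arbitrarily large cohomological length.
\end{lemma}

\begin{proof}
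We have $(s_i,s_j)=\langle s_i,s_j\rangle$. Since $S_i$ and $S_j$ correspond to shifts of $kQ$-modules, $\Hom(S_i,S_j[m])$ is non-zero for at most two values of $m$, and they are consecutive. For some $m\ge1$ it therefore contains linearly independent elements $f,g$. Given a representation $a,b:V_1\to V_2$ of the Kronecker quiver, we form the triangle
$$
V_2\otimes S_j[m-1]\to X(V)\to V_1\otimes S_i\xrightarrow{\,a\otimes f+b\otimes g\,}V_2\otimes S_j[m].
$$
There are no non-zero maps from shifts of $S_j$ to $S_i$, so an endomorphism of $X(V)$ extends uniquely to the triangle. We obtain a ring homomorphism $\End(X(V))\to\End(V)$ whose kernel has square zero. Thus $X(V)$ is indecomposable if $V$ is.

There are indecomposable Kronecker representations $V^{(1)},V^{(2)},\ldots$ with dimension vectors $(1,0),(1,1),(2,1),(2,2),\ldots$, obtained by lengthening a string at one end. Each arises from the next by restricting to a hyperplane of $V_1$ or by factoring out a line of $V_2$. By the octahedral axiom consecutive complexes $X(V^{(t)})$ are adjacent. The first is $S_i$, and $\hl(X(V))\ge\dim V_1$.
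\end{proof}

\begin{theorem}\label{hereditary}
Let $\Lambda$ be a connected algebra with acyclic quiver that is derived equivalent to a hereditary algebra $H$.
\begin{enumerate}
\item If $H$ has Dynkin type then every indecomposable complex is reachable.
\item Otherwise there are reachable complexes of arbitrarily large cohomological length.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We apply Proposition~\ref{rows} to the sequence of all simple modules.

(2) Choose a minimal subsequence $S_1,\ldots,S_n$ of the simple modules on whose span $q$ is not positive definite. Then $n\ge2$, and if $n=2$ we use Lemma~\ref{kronecker}. Suppose that $n\ge3$. By minimality $|(s_i,s_j)|\le1$ for $i\ne j$, and the quiver $Q$ of $\calT$ is connected.

We show that $Q$ is Euclidean, by a standard argument of Ovsienko. Take a non-zero integer vector $x=\sum x_is_i$ with $q(x)\le0$ and $\sum|x_i|$ as small as possible. No $x_i$ is zero, and after changing signs in the basis we may suppose that all are positive. From $q(x-s_i)\ge1$ we obtain $(x,s_i)\le q(x)$, so that
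$$
2q(x)=\sum x_i(x,s_i)\le q(x)\sum x_i.
$$
Since $\sum x_i\ge3$ this forces $q(x)=0$, and then $(x,s_i)=0$ for all $i$. The form is positive definite on the span of $s_2,\ldots,s_n$, so it is positive semidefinite, as required.

The complexes $R_m$ are now reachable by Proposition~\ref{rows}, and for a suitable tube they have unbounded cohomological length by Proposition~\ref{diagram}.
\end{proof}

\section{Lifting complexes from $e\Lambda e$}

In this section $\Lambda$ is any finite dimensional algebra, $e$ is an idempotent and $\Gamma=e\Lambda e$. Derived induction from $\Gamma$ to $\Lambda$ need not preserve simple modules, or even bounded complexes. We use instead a family of lifts that refines the intermediate extensions of \cite{BBD}.

Choose resolutions $P\to\Lambda e$ and $P'\to e\Lambda$ by finitely generated projective bimodules. For a bounded complex $Y$ of $\Gamma$-modules put $LY=P\otimes_\Gamma Y$ and $RY=\Hom_\Gamma(P',Y)$. These compute the left and right adjoints of $X\mapsto eX$ on unbounded derived categories. There is a natural chain map
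$$
LY\to\Lambda e\otimes_\Gamma Y\to\Hom_\Gamma(e\Lambda,Y)\to RY,
$$
and we let $KY$ be its cocone, that is, its mapping cone shifted by $-1$. Each term of $KY$ is finite dimensional and $eKY$ is acyclic. The functors $L,R,K$ preserve quasi-isomorphisms and commute with the formation of cocones.

\begin{definition}
Given an integer $d$ and a submodule $N\subseteq H_d(KY)$, let $K^{d,N}$ be the subcomplex of $KY$ consisting of all terms in degrees greater than $d$, together with the cycles of degree $d$ that represent elements of $N$. We write $Y^{d,N}$ for the mapping cone of $K^{d,N}\to LY$, and call these complexes the \textit{lifts} of $Y$.
\end{definition}

\begin{lemma}\label{lifts}
Let $Y\in D^b(\Gamma)$ be indecomposable.
\begin{enumerate}
\item Each lift $X$ of $Y$ is an indecomposable object of $D^b(\Lambda)$, with $eX\cong Y$.
\item Any two lifts of $Y$ are joined.
\end{enumerate}
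\end{lemma}

\begin{proof}
(1) Put $Z=K^{d,N}$ and $X=Y^{d,N}$. In low degrees $Z$ and $LY$ are zero. In high degrees $RY$ is zero, so $Z\to LY$ is an isomorphism on homology there. Hence $X\in D^b(\Lambda)$. Since $eZ$ is acyclic we have $eX\cong Y$.

The octahedral axiom for $Z\to KY\to LY$ gives triangles
$$
LY\to X\xrightarrow{\beta}Z[1]\to LY[1],\qquad KY/Z\xrightarrow{\alpha}X\to RY\to (KY/Z)[1],
$$
where $\beta\alpha$ is the connecting morphism of $0\to Z\to KY\to KY/Z\to0$. Because $Z\to KY$ is injective on homology, $\beta\alpha$ is zero on homology. In any decomposition of $X$ as a sum of two complexes, one summand $W$ has $eW\cong0$. By adjunction $\Hom(LY,W)=0=\Hom(W,RY)$, so the projection $X\to W$ factors through $\beta$ and the inclusion $W\to X$ factors through $\alpha$. The identity of $W$ is then zero on homology, and $W\cong0$.

(2) If $N\subset N'$ and $N'/N$ is simple, then $K^{d,N'}/K^{d,N}$ is a shift of a simple module. Thus $Y^{d,N}$ and $Y^{d,N'}$ are adjacent, by the octahedral axiom. We also have $Y^{d,0}\cong Y^{d+1,H_{d+1}(KY)}$. The result follows on taking composition series of the homology modules of $KY$.
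\end{proof}

\begin{theorem}\label{lifting}
If $Y\in D^b(e\Lambda e)$ is reachable then each of its lifts $X\in D^b(\Lambda)$ is reachable, and $\hl(X)\ge\hl(Y)$.
\end{theorem}

\begin{proof}
The inequality holds because $eX\cong Y$. Write $K_+Y$ for the subcomplex $K^{0,N}$ with $N=H_0(KY)$, and $\Phi Y$ for the corresponding lift. Both are functorial in the complex $Y$. If $T$ is a simple $\Gamma$-module then $\Phi T$ has homology only in degree 0, where it is the image of $\Lambda e\otimes_\Gamma T\to\Hom_\Gamma(e\Lambda,T)$. This image is the simple $\Lambda$-module $S$ with $eS\cong T$. By Lemma~\ref{lifts}(2), it now suffices to show that adjacent complexes have a pair of adjacent lifts.

After shifting we may take the adjacent complexes to be $Y$ and $Y'$, where $Y$ is the cocone of a chain map $Y'\to Y''$ of bounded complexes, and $Y''$ is quasi-isomorphic to a simple module. Let $Z$ be the cocone of $K_+Y'\to K_+Y''$. It is a subcomplex of $KY$, and the cocone of $\Phi Y'\to\Phi Y''$ is the mapping cone of $Z\to LY$.

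We compare the long exact sequences of the two cocones $Z$ and $KY$. For $i\ge0$ the map $H_i(Z)\to H_i(KY)$ is an isomorphism, by the five lemma. For $i=-1$ it is injective, with image the image $N$ of $H_0(KY'')\to H_{-1}(KY)$. For $i<-1$ we have $H_i(Z)=0$. Now $KY/K^{-1,N}$ has homology only in degrees at most $-1$, so a morphism to it from $Z$ in the derived category is determined by its effect on $H_{-1}$. Thus $Z\to KY$ factors through $K^{-1,N}$, and the resulting map $Z\to K^{-1,N}$ is an isomorphism. We obtain a triangle
$$
Y^{-1,N}\to\Phi Y'\to\Phi Y''\to Y^{-1,N}[1]
$$
whose third term is isomorphic to a simple module.
\end{proof}

\section{Coverings and the absence of gaps}

Let $\tL\to\Lambda$ be a Galois covering of a basic algebra, with torsion-free group $G$ \cite{BoG,Gab}. We write $D^b(\tL)$ for the bounded derived category of finite dimensional modules for the locally bounded category $\tL$, and $F$ for the push-down functor. This functor is exact and preserves simple modules and projective modules. In particular $\hl(FX)=\hl(X)$. The next lemma carries over to complexes arguments given for modules in \cite{Gab} and \cite{DLS}.

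\begin{lemma}\label{pushdown}
With this notation the following hold.
\begin{enumerate}
\item The functor $F:D^b(\tL)\to D^b(\Lambda)$ preserves indecomposable complexes, and hence reachable complexes.
\item If the indecomposable objects of $D^b(\tL)$ have bounded cohomological length, then every object of $D^b(\Lambda)$ is isomorphic to a push-down.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Computing with projective resolutions gives a $G$-grading
$$
\End(FX)=\bigoplus_{g\in G}\Hom(X,gX)
$$
of a finite dimensional algebra (compare \cite{Asa}). Homogeneous elements of degree $g\ne1$ are nilpotent, since $g$ has infinite order. If $X$ is indecomposable, these elements and the radical of $\End(X)$ span an ideal of codimension 1. An ideal of a finite dimensional algebra spanned by nilpotent elements is nilpotent, so $\End(FX)$ is local.

(2) Let $h$ be the bound. We first consider an indecomposable perfect complex $P$ of $\Lambda$-modules, lying in degrees $0,\ldots,w$. We take it to be minimal, meaning that its differentials have image in the radical.

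If $Z$ is an indecomposable minimal perfect complex over $\tL$ in these degrees, then $Z_i$ is the projective cover of $Z_i/dZ_{i+1}$, a module of length at most $h+\ell(Z_{i-1})$. By induction on $i$, the dimension of $Z$ is at most a constant $c$ depending only on $h$, $w$ and $\Lambda$. The support of $Z$ is connected, so it has diameter at most $c$ in the quiver of $\tL$.

Let $\widetilde P$ be the pull-up of $P$. Its terms are direct sums of indecomposable projectives, only finitely many of which are non-zero at any given vertex. Choose a vertex $x$ with $\widetilde P(x)\ne0$, and let $\Sigma$ be the finite set of vertices at distance at most $c+1$ from $x$. Working down from degree $w$, we select the summands that are non-zero somewhere on $\Sigma$, together with those needed to contain the image of the summands already selected. This produces a minimal perfect subcomplex $P'\subseteq\widetilde P$ that agrees with $\widetilde P$ on $\Sigma$. Let $Z$ be an indecomposable summand of $P'$ with $Z(x)\ne0$. Every arrow with one end in the support of $Z$ has both ends in $\Sigma$. Hence the projection $P'\to Z$ extends, by zero outside $\Sigma$, to a morphism $\widetilde P\to Z$, and $Z$ is a summand of $\widetilde P$.

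On finite dimensional modules, push-down agrees with both the left and the right adjoint of pull-up. The inclusion and projection of $Z$ therefore give maps $FZ\to P\to FZ$, and the component of their composite in degree $1\in G$ is the identity. The composite is invertible by the proof of (1), and so $P\cong FZ$.

Thus all perfect complexes are push-downs. Given any $X\in D^b(\Lambda)$, choose $w$ so that its homology lies in degrees less than $w$. The terms in degrees at most $w$ of a projective resolution of $X$ form a perfect complex, isomorphic to $FZ$ for some $Z$. We recover $X$ as the truncation of $FZ$ that retains the homology in degrees less than $w$, and this truncation commutes with the exact functor $F$.
\end{proof}

We record what we need about algebras of finite representation type. The covering in part (1) is constructed in \cite{BoG,Gab,BrG}. Its finite connected convex subcategories are simply connected by \cite{BrG}, and the last assertion of (1) is their separation property \cite{BLS}. Part (2) comes from \cite[Section 9]{BGRS}, the idempotent being the vertex that carries the loop of a penny-farthing.

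\begin{theorem}\label{structure}
Let $\Lambda$ be connected, basic and of finite representation type.
\begin{enumerate}
\item If $\Lambda$ is standard it has a simply connected Galois covering $\tL$ with free group. Every finite set of vertices of $\tL$ lies in a finite connected convex subcategory. Each such subcategory has acyclic quiver, and when it is written as a one-point extension $B_0[M]$, the component of $M$ in each block of $B_0$ is indecomposable.
\item If $\Lambda$ is not standard then $k$ has characteristic $2$, and $e\Lambda e\cong k[t]/(t^r)$ for some idempotent $e$ and some $r\ge3$.
\end{enumerate}
\end{theorem}

We are now ready for the main result.

\begin{theorem}\label{main}
Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field.
\begin{enumerate}
\item Either every indecomposable object of $D^b(\Lambda)$ is reachable, or there are reachable complexes of arbitrarily large cohomological length.
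\item If $D^b(\Lambda)$ has an indecomposable object of cohomological length $l$, then it has one of each cohomological length $1,\ldots,l$, and these may be taken to be reachable.
\item The same holds with total length in place of cohomological length.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (2) and (3) follow from (1) and Lemma~\ref{steps}. In proving (1) we may assume that $\Lambda$ is basic and connected and, by Theorem~\ref{BR}, that it has finite representation type.

Suppose first that $\Lambda$ is standard, with covering $\tL$. If $B$ is a finite connected convex subcategory of $\tL$, then extension by zero $D^b(B)\to D^b(\tL)$ is fully faithful. It preserves simple modules and homology, and hence reachable complexes. We will say that $B$ has \textit{Dynkin type} if it is derived equivalent to the path algebra of a Dynkin quiver.

If some such $B$ does not have Dynkin type, we choose one with as few vertices as possible and write it as a one-point extension $B_0[M]$. The blocks of $B_0$ are connected and convex, so they have Dynkin type. In the derived category of a Dynkin quiver, each indecomposable object is carried to a projective module by a power of $\tau$. Using this in each block, together with Theorem~\ref{structure}(1), we obtain a triangle equivalence $D^b(B_0)\simeq D^b(H)$ with $H$ hereditary, sending $M$ to a projective module $P$. Barot and Lenzing \cite{BL} show that a derived equivalence sending one module to another extends to their one-point extensions. Thus $B$ is derived equivalent to $H[P]$, which is hereditary. By Theorem~\ref{hereditary}(2) and Lemma~\ref{pushdown}(1), there are reachable complexes over $\Lambda$ of arbitrarily large cohomological length.

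If every such $B$ has Dynkin type, then all indecomposable objects of $D^b(\tL)$ are reachable, by Theorem~\ref{hereditary}(1). Their push-downs are reachable as well. Either these have unbounded cohomological length or, by Lemma~\ref{pushdown}(2), they account for all indecomposable objects of $D^b(\Lambda)$. This proves (1) for standard algebras.

Suppose finally that $\Lambda$ is not standard, and take $\Gamma=e\Lambda e\cong k[t]/(t^r)$ with $r\ge3$. Webb's homology diagram shows that a self-injective algebra of radical length at least 3 has indecomposable complexes with arbitrarily large $H_0$ \cite[Theorem 5.1]{Web}, and this applies to $\Gamma$. Since $\Gamma$ is standard it satisfies (1), and in either alternative its reachable complexes have unbounded cohomological length. By Theorem~\ref{lifting} the same is true of $\Lambda$.
\end{proof}

Zhang and Han \cite{ZH} proved that the cohomological lengths of indecomposable complexes are bounded exactly when $\Lambda$ is derived discrete in the sense of Vossieck \cite{Vos}. This tells us which values occur.

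\begin{corollary}\label{discrete}
If $\Lambda$ is derived discrete then every indecomposable complex is reachable, and their cohomological lengths form a finite interval $\{1,\ldots,h\}$. Otherwise every positive integer is the cohomological length of a reachable complex.
\end{corollary}

\begin{proof}
In the first case the second alternative of Theorem~\ref{main}(1) is excluded. The remaining statements follow from Theorem~\ref{main}(2).
\end{proof}

\section{An application: homology of every length}

The complexes constructed in \cite{Web} have arbitrarily large homology. If we allow bounded complexes that are not perfect, we can prescribe the length exactly, and at the same time bound the homology in all other degrees.

\begin{corollary}\label{application}
Let $\Lambda$ be one of the following algebras over $k$:
\begin{enumerate}
\item an algebra with an idempotent $e$ for which $e\Lambda e$ is self-injective of radical length at least $3$;
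\item the group algebra, in characteristic $p$, of a finite group whose Sylow $p$-subgroups have order at least $3$;
\item the cohomological Mackey algebra of $C_p$ in characteristic $p\ge3$.
\end{enumerate}
For each $l\ge1$ there is an indecomposable $X\in D^b(\Lambda)$ with $\ell(H_0(X))=l$ and $\ell(H_i(X))\le l$ for all $i$.
\end{corollary}

\begin{proof}
(1) By \cite[Theorem 5.1]{Web} and Theorem~\ref{main}, the algebra $e\Lambda e$ has reachable complexes of unbounded cohomological length. So does $\Lambda$, by Theorem~\ref{lifting}. We apply Lemma~\ref{steps} and shift the resulting complex.

(2) The projective cover of the trivial module has dimension divisible by the order of a Sylow $p$-subgroup, and its top and socle have dimension 1. Its radical length is therefore at least 3, and we may take $e=1$ in (1).

(3) This algebra has an idempotent $e$ with $e\Lambda e\cong k[t]/(t^p)$, as is noted in the proof of \cite[Theorem 5.2]{Web}.
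\end{proof}

Thus $k[t]/(t^3)$, whose indecomposable modules have lengths 1, 2 and 3 only, has indecomposable complexes of every cohomological length.

\end{document}
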